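\documentclass[11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\boldsymbol{\beta}}
\newcommand{\Al}{\boldsymbol{\alpha}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\Int}{[\![0,p-1]\!]}
\newcommand{\DBi}[1]{d_{\B^{(#1)}}}

\title{Perron numbers, Galois conjugates and soficity in alternate bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

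\begin{abstract}
An alternate base $\B=(\beta_0,\dots,\beta_{p-1})$ is called Parry if it defines a sofic shift. Charlier, Cisternino, Mas\'akov\'a and Pelantov\'a proved that the product $\delta$ of a Parry alternate base is an algebraic integer with $\beta_0,\dots,\beta_{p-1}\in\Q(\delta)$, and that the converse holds when $\delta$ is a Pisot number. We determine exactly which products occur: they are the Perron numbers. More precisely, the entries of $\B$ can be split into factors forming a Parry alternate base if and only if $\delta$ is a Perron number and $\beta_0,\dots,\beta_{p-1}\in\Q(\delta)$. For Parry alternate bases of a fixed length $p$, we show that the other conjugates of $\delta$ have modulus less than $\varphi^p$, where $\varphi$ is the golden ratio, that this bound is optimal, and we describe the closure of the set of these conjugates. This extends a theorem of Solomyak to every length. Finally, we prove a converse of this bound in fixed degree. In particular, if a large enough Perron number has a single other conjugate $z$ outside the closed unit disc, then the shortest Parry alternate base with this product has length $\log_\varphi|z|$, up to an additive constant depending only on the degree.
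\end{abstract}

\maketitle

\section{Introduction}

An alternate base is a tuple $\B=(\beta_0,\dots,\beta_{p-1})$ of real numbers greater than $1$. Repeating its entries periodically, one represents a number $x\in[0,1]$ as
\[
	x=\sum_{n=0}^{+\infty}\frac{a_n}{\beta_0\cdots\beta_n},
\]
where the integer digits $a_n$ are produced by a greedy algorithm. These numeration systems are the periodic instances of the Cantor real bases of~\cite{CD20,CC21}, and for $p=1$ they are the systems of R\'enyi~\cite{Renyi}. We call $p$ the length and $\delta=\beta_0\cdots\beta_{p-1}$ the product of $\B$. By a theorem of Charlier and Cisternino~\cite{CC21}, the shift associated with $\B$ is sofic exactly when $1$ has an eventually periodic expansion in each of the $p$ cyclic shifts of $\B$. In this case, $\B$ is called a Parry alternate base.

For $p=1$, one speaks of Parry numbers. They lie strictly between the Pisot numbers and the Perron numbers~\cite{Bertrand,Lind,Schmidt,Solomyak}. Solomyak~\cite{Solomyak}, and independently Flatto, Lagarias and Poonen~\cite{FLP}, proved that the other conjugates of a Parry number are bounded in modulus by the golden ratio $\varphi$. Solomyak also identified the closure of the set of all these conjugates. It consists of the closed unit disc and of the inverses of the zeros, in the open unit disc, of the series $1+\sum_{k\ge1}t_k\zeta^k$ with $t_k\in[0,1]$.

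The algebraic study of Parry alternate bases was started by Charlier, Cisternino, Mas\'akov\'a and Pelantov\'a~\cite{CCMP}. They proved that if $\B$ is Parry then $\delta$ is an algebraic integer and $\beta_0,\dots,\beta_{p-1}\in\Q(\delta)$, and that these conditions are sufficient when $\delta$ is a Pisot number. They also asked for bounds on the conjugates of $\delta$. Later they showed that $\delta$ is the dominant eigenvalue of a primitive substitution, and hence a Perron number~\cite{CCMPsubst}. Schmidt's theorems on periodic expansions were extended to alternate bases in~\cite{CCK}, and bases with prescribed expansions of $1$ were constructed in~\cite{CKMP}. Caalim and Nollen~\cite{CN} obtained bounds of Solomyak's type for conjugates of an individual entry of the base, under additional assumptions. These works do not say which Perron numbers are products of Parry alternate bases, nor which conjugates are possible for a given length.

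We answer both questions. In Theorem~\ref{Thm:Refinement}, we show that $\B$ can be refined into a Parry alternate base, by splitting its entries into factors, if and only if $\delta$ is a Perron number and $\beta_0,\dots,\beta_{p-1}\in\Q(\delta)$. Thus the products of Parry alternate bases are exactly the Perron numbers. Moreover, the possible lengths for a given product $\delta$ are all the integers from some $\ell(\delta)$ on (Corollary~\ref{Cor:Lengths}). In Theorem~\ref{Thm:Conjugates}, we prove that for length $p$ the other conjugates of $\delta$ have modulus less than $\varphi^p$, that this is optimal for every $p$, and that Solomyak's description of the closure remains true once power series are replaced by determinants of $p\times p$ matrices of power series.

The bound $\varphi^p$ gives a lower bound on $\ell(\delta)$. In Theorem~\ref{Thm:Length}, we complement it by an upper bound. Let $\rho$ and $M$ be the maximum and the product of the numbers $\max(1,|z|)$, where $z$ runs over the other conjugates of a Perron number $\delta$ of degree $d\ge2$. Then
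\[
	\log_\varphi\rho<\ell(\delta)\le\log_\varphi M+C
	\qquad\text{whenever}\quad \log\delta\ge C(1+\log M)^2,
\]
where $C$ depends only on $d$. Consequently, in bounded degree, large conjugates are the only obstruction to bounded length. Some condition on the size of $\delta$ is needed for the upper bound, since $\ell(N+\sqrt2)$ grows faster than every power of $N$.

Our constructions rest on a change of viewpoint. We replace a base by the set of its positional weights, and we obtain the Parry property by inserting new weights until every difference of consecutive weights has a finite expansion. The proof of Theorem~\ref{Thm:Refinement} combines this with a variant of the argument by which Lind~\cite{Lind} realized Perron numbers as spectral radii of primitive integer matrices. A realization theorem of the same kind for continuous interval maps is due to Thurston~\cite{Thurston}.

Section~\ref{Sec:Prelim} sets up the notation and expresses the Parry property in terms of weights. Section~\ref{Sec:Products} characterizes the products, and shows that the Pisot hypothesis in the sufficient condition of~\cite{CCMP} cannot be relaxed, except perhaps to Salem numbers. Section~\ref{Sec:Conjugates} deals with the conjugates and Section~\ref{Sec:Length} with the minimal length. The last section lists what remains open.

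\section{Preliminaries}
\label{Sec:Prelim}

We write $[\![i,j]\!]=\{i,\dots,j\}$, $\varphi=\frac{1+\sqrt5}{2}$, and $x\bmod y=x-y\floor{x/y}$ for real $x$ and $y>0$.

\subsection{Numbers}
The \emph{proper conjugates} of an algebraic number $\delta$ are its Galois conjugates other than $\delta$. A real algebraic integer $\delta>1$ is a \emph{Perron number} if its proper conjugates have modulus less than $\delta$, a \emph{Pisot number} if they have modulus less than $1$, and a \emph{Salem number} if their largest modulus is $1$. An \emph{embedding} is a field morphism $\psi\colon\Q(\delta)\to\C$.

\subsection{Alternate bases}
Let $\B=(\beta_0,\dots,\beta_{p-1})$ be an alternate base with product $\delta$. For $n\in\Z$, put $\beta_n=\beta_{n\bmod p}$ and $\B^{(n)}=(\beta_n,\dots,\beta_{n+p-1})$. The length $p$ need not be the least period of $(\beta_n)_{n\in\Z}$. The \emph{weights} of $\B$ are defined by $w_0=1$ and $w_{n+1}=w_n/\beta_n$ for $n\in\Z$, so that $w_{n+p}=w_n/\delta$.

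For $m\in\Z$, the greedy algorithm applied to $1$ in the base $\B^{(m)}$ reads
\begin{equation}
\label{Eq:Greedy}
	r_{m,m}=1,\qquad a_{m,n}=\floor{\beta_{n-1}r_{m,n-1}},\qquad r_{m,n}=\beta_{n-1}r_{m,n-1}-a_{m,n}\qquad(n>m).
\end{equation}
It produces the \emph{expansion} $\DBi{m}(1)=a_{m,m+1}a_{m,m+2}\cdots$. We have $a_{m,m+1}\ge1$ and, for $n>m$,
\begin{equation}
\label{Eq:Partial}
	w_m=\sum_{k=m+1}^na_{m,k}w_k+r_{m,n}w_n,\qquad 0\le r_{m,n}<1,\qquad 0\le a_{m,n}\le\delta.
\end{equation}
The digits $a_{m,n}$ and the \emph{remainders} $r_{m,n}$ do not change when $p$ is added to both indices. The base $\B$ is \emph{Parry} if all the expansions $\DBi{m}(1)$ are eventually periodic. This happens if and only if there are only finitely many distinct remainders. An expansion is \emph{finite} if it ends in $0^\omega$.

\begin{theorem}[Charlier, Cisternino, Mas\'akov\'a and Pelantov\'a~\cite{CCMP}]
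\label{Thm:CCMP}
If $\B$ is Parry, then $\delta$ is an algebraic integer and $\beta_0,\dots,\beta_{p-1}\in\Q(\delta)$. If $\delta$ is a Pisot number and $\beta_0,\dots,\beta_{p-1}\in\Q(\delta)$, then $\B$ is Parry.
\end{theorem}

So embeddings can be applied to the weights and remainders of a Parry alternate base. The next lemma is standard; compare~\cite{CCK,Schmidt}.

\begin{lemma}
\label{Lem:Conjugate}
Let $\B$ be Parry and let $\psi$ be an embedding such that $z=\psi(\delta)$ satisfies $|z|>1$. Then
\begin{equation}
\label{Eq:Conjugate}
	\psi(w_m)=\sum_{n>m}a_{m,n}\psi(w_n)\qquad\text{for all }m\in\Z.
\end{equation}
The non-zero numbers $s_n=\psi(w_n)/w_n$ satisfy $s_{n+p}=\frac{\delta}{z}s_n$, and each $s_m$ is a convex combination of $s_{m+1},s_{m+2},\dots$ in which $s_{m+1}$ has a positive coefficient.
\end{lemma}

\begin{proof}
Apply $\psi$ to~\eqref{Eq:Partial}. The numbers $\psi(r_{m,n})$ take finitely many values and $\psi(w_{n+p})=\psi(w_n)/z$. Letting $n\to+\infty$ gives~\eqref{Eq:Conjugate}, with absolute convergence. The coefficients of the convex combination are $a_{m,n}w_n/w_m$.
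\end{proof}

\subsection{Scales}
Let $\delta>1$. A \emph{$\delta$-scale} is a set $W=V\delta^\Z$, where $V$ is a non-empty finite set of positive numbers. Its \emph{size} is the cardinality of $W\cap[x,\delta x)$, which does not depend on $x>0$. Its \emph{gaps} are the differences of consecutive elements. The weights of an alternate base of length $p$ and product $\delta$ form a $\delta$-scale of size $p$. Conversely, dividing a $\delta$-scale of size $p$ by one of its elements gives the set of weights of such a base, and another choice of the element only shifts this base cyclically. We say that the scale is \emph{Parry} if the base is.

The \emph{greedy map} of $W$ is defined by $G(0)=0$ and
\[
	G(x)=x-\max\{w\in W: w\le x\}\qquad(x>0).
\]
It satisfies $G(\delta x)=\delta G(x)$. A number $x\ge0$ is \emph{$W$-periodic} if its orbit $\{G^i(x):i\ge0\}$ is contained in $E\delta^\Z$ for some finite set $E\subset[0,+\infty)$. This is the case, for instance, if the orbit reaches $0$.

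\begin{lemma}
\label{Lem:Gaps}
A $\delta$-scale $W$ is Parry if and only if all its gaps are $W$-periodic. The expansions of $1$ are all finite if and only if the orbits of all the gaps reach $0$.
\end{lemma}

\begin{proof}
We may assume that $W$ is the set of weights of $\B$. The map $G$ runs the algorithm~\eqref{Eq:Greedy} by subtracting one weight at a time. Hence the orbit of $w_m-w_{m+1}$ consists of the numbers $(r_{m,n}+j)w_n$ with $n>m$ and $0\le j<a_{m,n}$, and it contains $r_{m,n}w_n$ for every $n>m$. This gives the second claim, and shows that the gaps are $W$-periodic when there are finitely many remainders.

Suppose that $w_m-w_{m+1}$ is $W$-periodic and that $\DBi{m}(1)$ is not finite. The numbers $r_{m,n}$ then lie in finitely many classes modulo $\delta^\Z$. They belong to $[1/\delta,1]$ for the infinitely many $n$ such that $a_{m,n+1}\ge1$. So $r_{m,n}=r_{m,n'}$ for some distinct $n,n'$ congruent modulo $p$, and $\DBi{m}(1)$ is eventually periodic.
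\end{proof}

\section{Products of Parry alternate bases}
\label{Sec:Products}

An alternate base $\Al$ is a \emph{refinement} of $\B$ if it can be cut into $p$ consecutive blocks whose products are $\beta_0,\dots,\beta_{p-1}$. Equivalently, the two bases have the same product and every weight of $\B$ is a weight of $\Al$. Up to refinement, the two conditions of Theorem~\ref{Thm:CCMP} can be replaced by a single necessary and sufficient one.

\begin{theorem}
\label{Thm:Refinement}
For an alternate base $\B$ with product $\delta$, the following conditions are equivalent.
\begin{enumerate}
\item $\delta$ is a Perron number and $\beta_0,\dots,\beta_{p-1}\in\Q(\delta)$.
\item $\B$ has a Parry refinement.
\item $\B$ has a refinement $\Al$ such that each $d_{\Al^{(m)}}(1)$ is $20^\omega$ or $10^k10^\omega$ for some $k\ge0$.
\end{enumerate}
\end{theorem}

Here is a small instance of the phenomenon.

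\begin{example}
The Perron number $\delta=\frac{5+\sqrt5}{2}$ is not a Parry number. Otherwise, by~\eqref{Eq:Conjugate}, the decreasing function $x\mapsto\sum_{n\ge1}a_{0,n}x^{-n}$ would equal $1$ both at $\delta$ and at $\frac{5-\sqrt5}{2}>1$. However, $\delta$ is the product of $\B=(\sqrt5,\varphi)$, and the identity $\sqrt5/\varphi=1+\varphi^{-2}$ gives $\DBi{0}(1)=20(01)^\omega$ and $\DBi{1}(1)=1(10)^\omega$.
\end{example}

The Perron condition is used through the following lemma, which adapts an idea from~\cite{Lind}.

\begin{lemma}
\label{Lem:Lind}
Let $\delta$ be a Perron number and let $\Lambda\subset\Q(\delta)$ be a non-zero finitely generated $\Z[\delta]$-module. There is a finite set $E$ of positive elements of $\Lambda$ such that every positive element of $\bigcup_{k\ge0}\delta^{-k}\Lambda$ is a finite sum of elements of $E\delta^\Z$.
\end{lemma}

\begin{proof}
For $x\in\Q(\delta)$, let $\|x\|$ be the maximum of $|\psi(x)|$ over all embeddings. Since $\Lambda$ is a full lattice in the Minkowski space of $\Q(\delta)$, there is $c>0$ such that every element of $\Q(\delta)$ is within distance $c$ of $\Lambda$ for this norm, and the set $E=\{e\in\Lambda: e>0,\ \|e\|\le8c\}$ is finite.

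Let $x$ be a positive element of $\bigcup_{k\ge0}\delta^{-k}\Lambda$. As $\delta$ is a Perron number, after multiplying $x$ by a large power of $\delta$ we may assume that $x\in\Lambda$ and $\|x\|=x\ge3c$. Put $n=\floor{x/(3c)}$, so that $3c\le x/n\le6c$. Choose $y_0=0,y_1,\dots,y_n=x$ in $\Lambda$ with $\|y_j-jx/n\|\le c$. Each $y_{j+1}-y_j$ is within distance $2c$ of $x/n$. It is therefore positive and of norm at most $8c$, so it belongs to $E$. These differences add up to $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Refinement}]
Clearly (3) implies (2).

The implication $(2)\implies(1)$ follows from~\cite{CCMP,CCMPsubst}, and we include a short argument. The entries of $\B$ are products of entries of the refinement, so we may assume that $\B$ itself is Parry. By Theorem~\ref{Thm:CCMP}, it remains to show that a conjugate $z$ with $|z|\ge\delta$ equals $\delta$. In the notation of Lemma~\ref{Lem:Conjugate}, we have $|s_{n+p}|\le|s_n|$, so $(|s_n|)_{n\ge0}$ attains its maximum at some index $m$. The strict convexity of a disc forces $s_{m+1}=s_m$. By induction $s_{m+p}=s_m$, and so $z=\delta$.

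Now assume (1). Let $W$ be the set of weights of $\B$, let $\Lambda$ be the $\Z[\delta]$-module generated by $w_0,\dots,w_{p-1}$, and let $E$ be given by Lemma~\ref{Lem:Lind}. The $\delta$-scale $W_1=W\cup E\delta^\Z$ contains $1$ and lies in the group $\bigcup_{k\ge0}\delta^{-k}\Lambda$. For each pair $v<v'$ of consecutive elements of $W_1\cap[1,\delta]$, write
\[
	v'-v=e_1+\dots+e_n\qquad\text{with }e_1,\dots,e_n\in E\delta^\Z,
\]
and add to $W_1$ the numbers $(v+e_1+\dots+e_j)\delta^k$ for $0<j<n$ and $k\in\Z$. We obtain a $\delta$-scale $W_2\supseteq W_1$ whose gaps all belong to $E\delta^\Z$, hence to $W_2$. It is the set of weights $(w'_m)_{m\in\Z}$ of a refinement $\Al$ of $\B$, and for each $m$ there is $n>m$ such that $w'_m=w'_{m+1}+w'_n$. Then $d_{\Al^{(m)}}(1)$ is $20^\omega$ if $n=m+1$, and $10^{n-m-2}10^\omega$ otherwise.
\end{proof}

\begin{corollary}
\label{Cor:Lengths}
A real number $\delta>1$ is the product of a Parry alternate base if and only if it is a Perron number. In this case, there is an integer $\ell(\delta)\ge1$ such that $\delta$ is the product of a Parry alternate base of length $p$ if and only if $p\ge\ell(\delta)$.
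\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{Thm:Refinement} for the base $(\delta)$ of length $1$. For the second, we enlarge a Parry $\delta$-scale $W$ of size $p$ into one of size $p+1$. Let $w<w'$ be consecutive elements of $W$, let $g=w'-w$, and let $u$ be the largest element of $W$ that is less than $g$. The scale $W'=W\cup(w+u)\delta^\Z$ has size $p+1$. Let $G$ and $G'$ be the greedy maps of $W$ and $W'$. For $x\in[w+u,w')$ we have $G(x)=x-w\in[u,g)$, so $G'(x)=x-w-u=G^2(x)$. Outside $[w+u,w')\delta^\Z$, we have $G'=G$. Hence every $W$-periodic number is $W'$-periodic.

Up to powers of $\delta$, the new gaps are $u$ and $g-u$. We have $G(u)=0$. The number $g-u$ equals $G(g)$ if $g\notin W$, and it is a gap of $W$ if $g\in W$. So both are $W$-periodic, and $W'$ is Parry by Lemma~\ref{Lem:Gaps}.
\end{proof}

We call $\ell(\delta)$ the \emph{Parry length} of $\delta$. The Parry numbers are those of Parry length $1$. The next result shows that passing to a refinement cannot be avoided in Theorem~\ref{Thm:Refinement} for any product that is neither a Pisot number nor a Salem number. The argument is in the spirit of~\cite{CCK,Schmidt}.

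\begin{proposition}
\label{Pro:PisotSalem}
Let $p\ge2$ and let $\delta>1$ be neither a Pisot number nor a Salem number. Then some alternate base of length $p$ and product $\delta$, with entries in $\Q(\delta)$, is not Parry.
\end{proposition}

\begin{proof}
Fix rationals $w_2>\dots>w_{p-1}$ in $(1/\delta,1)$; there are none if $p=2$. For a rational $q<\delta$ close to $\delta$, put $g=\delta-q$. Then $w_0=1$, $w_1=1-g$, $w_2,\dots,w_{p-1}$, $w_p=1/\delta$ are the first weights of an alternate base with product $\delta$ and entries in $\Q(\delta)$.

Suppose that all these bases are Parry. Then $\delta$ is an algebraic integer, so it has a proper conjugate $z=\psi(\delta)$ with $|z|>1$. For small $g$ we have $a_{0,1}=1$, and $a_{0,n}=0$ whenever $n\ge2$ and $w_n>g$. Moreover $|\psi(w_n)|\le c|z|^{-n/p}$ with $c$ independent of $q$. By~\eqref{Eq:Conjugate}, $\psi(g)=\sum_{n\ge2}a_{0,n}\psi(w_n)$ tends to $0$ as $q\to\delta$. But $\psi(g)=z-q$ tends to $z-\delta\ne0$.
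\end{proof}

\section{Galois conjugates of the product for a fixed length}
\label{Sec:Conjugates}

Fix $p\ge1$, and let $\Gamma_p$ be the set of all proper conjugates of products of Parry alternate bases of length $p$. Let $\mathcal F_p$ be the set of power series
\[
	F(\zeta)=\sum_{k=0}^{+\infty}T_k\zeta^k
\]
whose coefficients $T_k$ are $p\times p$ matrices with entries in $[0,1]$, the matrix $T_0$ being upper triangular with ones on the diagonal. Define
\[
	\Omega_p=\{z\in\C:|z|\le1\}\cup\{z\in\C:|z|>1\text{ and }\det F(1/z)=0\text{ for some }F\in\mathcal F_p\}.
\]
This set is closed, since $\mathcal F_p$ is compact for locally uniform convergence in the open unit disc. The case $p=1$ of the following theorem is due to Solomyak~\cite{Solomyak}.

\begin{theorem}
\label{Thm:Conjugates}
The closure of $\Gamma_p$ is $\Omega_p$. Every $z\in\Gamma_p$ satisfies $|z|<\varphi^p$, and $(-\varphi)^p$ belongs to the closure of $\Gamma_p$.
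\end{theorem}

It is convenient to encode $F\in\mathcal F_p$ by the array $(t_{m,n})_{m\le n}$ determined by $t_{i,j+kp}=(T_k)_{i,j}$ for $i,j\in\Int$ and by $t_{m+p,n+p}=t_{m,n}$. This gives all the arrays with this periodicity such that $t_{m,m}=1$ and $t_{m,n}\in[0,1]$. Let $0<|\zeta|<1$, or let $\zeta\ne0$ be arbitrary if $F$ is a polynomial. Then $\det F(\zeta)=0$ if and only if there is a non-zero complex sequence $(x_n)_{n\in\Z}$ such that
\begin{equation}
\label{Eq:Recurrence}
	x_{m+p}=\zeta x_m\qquad\text{and}\qquad x_m+\sum_{n>m}t_{m,n}x_n=0\qquad\text{for all }m\in\Z.
\end{equation}
Indeed, given the first condition, the second says that $F(\zeta)$ annihilates $(x_0,\dots,x_{p-1})^T$.

The first lemma is a summation by parts, as in~\cite{Solomyak}. The same rearrangement is used in~\cite{CKMP} to compare two real alternate bases.

\begin{lemma}
\label{Lem:Inclusion}
Let $z$ be a proper conjugate of the product of a Parry alternate base of length $p$, with $|z|>1$. Then~\eqref{Eq:Recurrence} has a non-zero solution for $\zeta=1/z$ and $t_{m,n}=r_{m,n}$.
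\end{lemma}

\begin{proof}
Let $z=\psi(\delta)$, $y_n=\psi(w_n)$ and $x_n=\beta_ny_{n+1}-y_n$. Then $x_{n+p}=x_n/z$. Substituting $a_{m,n}=\beta_{n-1}r_{m,n-1}-r_{m,n}$ in~\eqref{Eq:Conjugate} gives $\sum_{n\ge m}r_{m,n}x_n=0$. If all the $x_n$ vanished, we would have $1=y_0=\delta y_p=\delta/z$, which is excluded.
\end{proof}

\begin{lemma}
\label{Lem:Golden}
If~\eqref{Eq:Recurrence} has a non-zero solution with $0<|\zeta|<1$ and $t_{m,n}<1$ for all $n>m$, then $|\zeta|>\varphi^{-p}$.
\end{lemma}

\begin{proof}
For $c\in\C$ with $|c|=1$, let $P_m(c)$ and $Q_m(c)$ be the sums over $n\ge m$ of the positive parts and of the negative parts of $\operatorname{Re}(cx_n)$. They are non-negative and continuous in $c$. Put
\[
	H_m=\max_{|c|=1}\ \max\big(\varphi P_m(c)+Q_m(c),\ P_m(c)+\varphi Q_m(c)\big).
\]
Then $H_m>0$ and $H_{m+p}=|\zeta|H_m$. It thus suffices to prove that $H_m<\varphi H_{m+1}$ for all $m$.

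Take $c$ attaining the maximum in $H_m$. Replacing $c$ by $-c$ if needed, we may assume that $y=\operatorname{Re}(cx_m)\ge0$. With $P=P_{m+1}(c)$ and $Q=Q_{m+1}(c)$, we have
\[
	H_m=\max(\varphi P+\varphi y+Q,\ P+y+\varphi Q).
\]
If $Q=0$, then~\eqref{Eq:Recurrence} gives $y=0$, and $H_m\le H_{m+1}$. If $Q>0$, then~\eqref{Eq:Recurrence} gives $y<Q$. Since $\varphi+1=\varphi^2$, we get $H_m<\varphi P+\varphi^2Q\le\varphi H_{m+1}$.
\end{proof}

For the reverse inclusion, call $F\in\mathcal F_p$ \emph{banded} if there is an integer $L\ge2$ coprime to $p$ such that $0<t_{m,n}<1$ for $m<n<m+L$ and $t_{m,n}=0$ for $n\ge m+L$. We build bases from products of companion matrices, as in~\cite{CKMP}. A congruence condition ensures that all the eigenvalues are conjugate.

\begin{lemma}
\label{Lem:Realization}
If $F$ is banded and $\det F(\zeta)=0$, then $1/\zeta$ belongs to the closure of $\Gamma_p$.
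\end{lemma}

\begin{proof}
Note that $\zeta\ne0$ because $\det F(0)=1$. Let $N$ be a large integer. Choose positive integers $c_{m,k}$, for $m\in\Z$ and $k\in[\![1,L]\!]$, such that
\[
	c_{m+p,k}=c_{m,k}\qquad\text{and}\qquad|c_{m,k}-Nt_{m,m+k-1}|\le1.
\]
Their parities can be prescribed freely for $m\in\Int$. Let $A_m$ be the $L\times L$ companion matrix with first row $(c_{m,1},\dots,c_{m,L})$ and ones on the subdiagonal, and let $A=A_0\cdots A_{p-1}$.

We first choose the parities. Index rows and columns by $\Z/L\Z$. For $m\in[\![1,p-1]\!]$, take the first row of $A_m$ congruent to $(0,\dots,0,1)$ modulo $2$, so that $A_m$ reduces to a cyclic permutation matrix. Modulo $2$, each row $i\ne0$ of $A$ then has a single $1$, in column $i-p$, while row $0$ is a permutation of the first row of $A_0$. After listing the indices in the order $0,p,\dots,(L-1)p$, the reduction of $A$ is a companion matrix whose first row is at our disposal. We choose it so that the characteristic polynomial is irreducible modulo $2$. Then the characteristic polynomial of $A$ is irreducible over $\Q$.

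Next we define the base. The matrices $A_m$ are primitive and have the same pattern of zeros, so $A$ is primitive. Let $\delta$ be its Perron--Frobenius eigenvalue and $v_0$ its positive eigenvector with first entry $1$. There are positive vectors $v_m$, $m\in\Z$, such that $v_m=A_mv_{m+1}$ and $v_{m+p}=v_m/\delta$. They have the form $v_m=(w_m,\dots,w_{m+L-1})^T$, where
\begin{equation}
\label{Eq:Companion}
	w_m=\sum_{k=1}^Lc_{m,k}w_{m+k}.
\end{equation}
Put $\beta_m=w_m/w_{m+1}$. By~\eqref{Eq:Companion}, we have $\beta_m\ge N-1$ for all $m$, and then $\beta_m=N+O(1)$ as $N\to+\infty$. Hence, for $j\in[\![1,L-1]\!]$ and $N$ large,
\[
	\frac1{w_{m+j}}\sum_{k=j+1}^Lc_{m,k}w_{m+k}=t_{m,m+j}+O(1/N)<1.
\]
This means that $\DBi{m}(1)=c_{m,1}\cdots c_{m,L}0^\omega$ for $\B=(\beta_0,\dots,\beta_{p-1})$. So $\B$ is a Parry alternate base with product $\delta\ge(N-1)^p$, and the other eigenvalues of $A$ belong to $\Gamma_p$.

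Finally we locate an eigenvalue. For $\eta\ne0$, consider the sequences $(y_n)_{n\in\Z}$ such that
\[
	y_{m+p}=\eta y_m\qquad\text{and}\qquad\frac1N\Big(\sum_{k=1}^Lc_{m,k}y_{m+k}-y_m\Big)=0\qquad\text{for all }m\in\Z.
\]
In the unknowns $x_j=y_{j+1}$, $j\in\Int$, the equations with $m\in\Int$ form a linear system. Its matrix $F_N(\eta)$ is a Laurent polynomial in $\eta$, which tends to $F(\eta)$ locally uniformly on $\C\setminus\{0\}$. By Hurwitz's theorem, $\det F_N$ has a zero $\eta_N$ tending to $\zeta$. For a corresponding non-zero solution, the vectors $Y_m=(y_m,\dots,y_{m+L-1})^T$ satisfy $Y_m=A_mY_{m+1}$. We have $Y_0\ne0$, since otherwise $y_m=0$ for all $m\le0$, hence for all $m$. As $Y_0=AY_p=\eta_NAY_0$, the number $1/\eta_N$ is an eigenvalue of $A$. It tends to $1/\zeta$, so it differs from $\delta$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Conjugates}]
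Lemma~\ref{Lem:Inclusion} gives $\Gamma_p\subseteq\Omega_p$ and, together with Lemma~\ref{Lem:Golden}, the bound $|z|<\varphi^p$.

Every $F\in\mathcal F_p$ is a limit of banded series, locally uniformly in the open unit disc. If $F$ is a polynomial, we can keep $L$ fixed, and the convergence is locally uniform in $\C$. By Hurwitz's theorem and Lemma~\ref{Lem:Realization}, the closure of $\Gamma_p$ contains every $z\in\Omega_p$ with $|z|>1$, as well as the inverse of every zero of $\det F$ when $F\in\mathcal F_p$ is a polynomial.

Let now $|\zeta|>1$, with $\arg\zeta\notin\pi\Q$. Choose large $j$ and $k$ such that the arguments of $\zeta^j$ and $\zeta^k$ are close to $2\pi/3$ and $4\pi/3$ respectively. Then $1+a\zeta^j+b\zeta^k=0$ for some $a,b\in[0,1]$. The diagonal matrix with entries $1+aX^j+bX^k,1,\dots,1$ is a polynomial in $\mathcal F_p$, so $1/\zeta$ lies in the closure of $\Gamma_p$. These numbers are dense in the closed unit disc. Therefore the closure of $\Gamma_p$ is $\Omega_p$.

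Lastly, for $n>m$, put $t_{m,n}=1$ if $n-m$ is odd and $t_{m,n}=0$ otherwise. Since $\varphi^{-1}+\varphi^{-3}+\varphi^{-5}+\dots=1$, the sequence $x_n=(-\varphi)^{-n}$ solves~\eqref{Eq:Recurrence} with $\zeta=(-\varphi)^{-p}$. Thus $(-\varphi)^p\in\Omega_p$.
\end{proof}

\begin{corollary}
Every positive integer is the Parry length of some Perron number.
\end{corollary}

\begin{proof}
We have $\ell(2)=1$. For $p\ge2$, some Parry alternate base of length $p$ has a product $\delta$ with a proper conjugate of modulus greater than $\varphi^{p-1}$. Then $\ell(\delta)=p$.
\end{proof}

\section{Shortest Parry alternate bases with a given product}
\label{Sec:Length}

For a Perron number $\delta$ with proper conjugates $z_2,\dots,z_d$, put
\[
	\rho(\delta)=\max(1,|z_2|,\dots,|z_d|)\qquad\text{and}\qquad M(\delta)=\prod_{j=2}^d\max(1,|z_j|).
\]
Theorem~\ref{Thm:Conjugates} gives $\ell(\delta)>\log_\varphi\rho(\delta)$. The examples showing that $\varphi^p$ is optimal had specially built products. We now prescribe the product.

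\begin{theorem}
\label{Thm:Length}
For each $d\ge2$ there is a constant $C$ with the following property. If $\delta$ is a Perron number of degree $d$ such that $\log\delta\ge C(1+\log M(\delta))^2$, then
\[
	\log_\varphi\rho(\delta)<\ell(\delta)\le\log_\varphi M(\delta)+C.
\]
Some base of product $\delta$ whose length satisfies the upper bound has only finite expansions of $1$.
\end{theorem}

If at most one proper conjugate lies outside the closed unit disc, for instance if $d=2$, then $\rho(\delta)=M(\delta)$ and the two bounds differ by $C$. In general, $\rho(\delta)\le M(\delta)\le\rho(\delta)^{d-1}$.

Until the end of the proof, $\delta$ is a Perron number of degree $d\ge2$, we write $M=M(\delta)$, and \emph{all implied constants depend only on $d$}. The scale that we construct has, in each period, $\log_\varphi M+O(1)$ weights given by a Fibonacci rule, followed by $O(1)$ weights that make all the expansions terminate.

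We begin with coordinates on $\Z[\delta]$, derived from the basis used for shift radix systems~\cite{ABBPT}. Write the minimal polynomial of $\delta$ as $(X-\delta)(X^{d-1}+h_1X^{d-2}+\dots+h_{d-1})$, and put $h_0=1$ and $h_d=0$. Then $|h_i|\le2^dM$, and $h_i-\delta h_{i-1}\in\Z$ for $i\in[\![1,d]\!]$. So for $i<d$, the number $h_i$ is a monic integer polynomial of degree $i$ in $\delta$. With $\xi_i=h_i-\floor{h_i}$, it follows that $1,\xi_1,\dots,\xi_{d-1}$ is a $\Z$-basis of $\Z[\delta]$, that $\xi_d=0$, and that
\begin{equation}
\label{Eq:Basis}
	\delta\equiv\xi_1\qquad\text{and}\qquad\delta\xi_i\equiv\xi_{i+1}-\floor{h_i}\xi_1\qquad(1\le i<d).
\end{equation}
Here and below, $\equiv$ denotes congruence modulo $\Z$. Let $\nu_i(x)$ be the coordinate of $x\in\Z[\delta]$ on $\xi_i$. We say that $x$ has \emph{height at most $c$} if
\[
	|\nu_1(x)|\le cM\qquad\text{and}\qquad|\nu_i(x)|\le c\quad\text{for }2\le i<d.
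\]

Every class modulo $\Z$ meets every half-open interval of length $1$. So we can choose $2d$ elements of $\Z[\delta]$, one in each of the intervals $[1,2),[3,4),\dots,[4d-1,4d)$, namely
\[
	1,\qquad e_i^{\pm}\equiv\pm\xi_i\quad(2\le i<d),\qquad\sigma_0\equiv-2\xi_1,\qquad\sigma_1\equiv3\xi_1,\qquad b\equiv-\xi_1,
\]
with $b$ the largest. Let $E$ be the set of these elements other than $b$, and let $S=E\cup\{0,b\}$. Distinct elements of $S$ differ by at least $1$. Since $0\le\xi_i<1$, all $d$ coordinates of the elements of $S$ are $O(1)$. By~\eqref{Eq:Basis}, there is an integer $c\ge1$, depending only on $d$, such that
\begin{equation}
\label{Eq:Height}
	\delta s\text{ has height at most }c\text{ for all }s\in S.
\end{equation}
We put $K=2cd$.

Let $f_0=0$, $f_1=1$, $f_{j+1}=f_j+f_{j-1}$ be the Fibonacci numbers. Define $u_1=b$ and
\[
	u_{j+1}=(f_j+1)u_j+\sigma_j,\qquad\sigma_{j+1}=f_ju_j+\sigma_{j-1}\qquad(j\ge1).
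\]
An induction gives
\begin{equation}
\label{Eq:Signs}
	u_j\equiv(-1)^j\xi_1\qquad\text{and}\qquad\sigma_j\equiv(-1)^{j+1}(f_j+2)\xi_1.
\end{equation}
Let $L\ge2$ be the least integer such that $f_{L-1}\ge M$, so that $L\le\log_\varphi M+O(1)$, and put $u=u_{L+1}$. A number is \emph{reduced} if it has the form
\[
	e+\sum_{j=1}^Lc_ju_j\qquad\text{with }e\in E\cup\{0\}\text{ and }c_j\in[\![0,f_j]\!].
\]
Since $e<u_1$ and $(f_j+1)u_j<u_{j+1}$, such an expression satisfies
\begin{equation}
\label{Eq:Reduced}
	e+\sum_{i=1}^jc_iu_i<u_{j+1}\qquad\text{for all }j\in[\![0,L]\!].
\end{equation}
In particular, reduced numbers are less than $u$. Let $j\in[\![1,L]\!]$. Unwinding the definition shows that $\sigma_j$ is reduced and involves only $u_1,\dots,u_{j-1}$. Therefore $u_{j+1}-u_j=f_ju_j+\sigma_j$ is reduced, $\sigma_j<u_j$, and $u_{j+1}<(f_j+2)u_j$. The last inequality gives
\begin{equation}
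\label{Eq:Size}
	\log u=O(L^2)=O\big((1+\log M)^2\big).
\end{equation}

\begin{lemma}
\label{Lem:Sums}
Every $x\in\Z[\delta]$ of height at most $2c$ such that $x\ge Ku$ is a sum of $O(x/u)$ reduced numbers.
\end{lemma}

\begin{proof}
Consider first an integer $n\in[0,u]$. By~\eqref{Eq:Signs}, the numbers $n_j=u_j+u_{j-1}$ are integers. We have $n_2=O(1)$, $n_{L+1}>u$, and $n_{j+1}<(f_j+3)u_j\le4f_jn_j$ for $j\in[\![2,L]\!]$. Successive Euclidean divisions give
\[
	n=n'+\sum_{j=2}^Lk_jn_j\qquad\text{with integers }0\le n'<n_2\text{ and }0\le k_j\le4f_j.
\]
With $k_1=k_{L+1}=0$, the coefficient of $u_j$ in the sum is $k_j+k_{j+1}\le12f_j$. So $n$ is the sum of $12$ reduced numbers and of $n'$ copies of the reduced number $1$. Consequently, every integer $n\ge0$ is a sum of $O(1+n/u)$ reduced numbers.

Now take $x$ as in the statement. Subtract from it $|\nu_1(x)|u_j$, where $j\in\{L-1,L\}$ is chosen so that $(-1)^j\nu_1(x)\ge0$. As $|\nu_1(x)|\le2cf_j$, this is a sum of $2c$ reduced numbers. For $2\le i<d$, subtract also $|\nu_i(x)|$ copies of $e_i^+$ or $e_i^-$, according to the sign of $\nu_i(x)$. We have subtracted at most $K$ reduced numbers, each less than $u$, and all the coordinates $\nu_i$ now vanish. What remains is an integer in $[0,x]$, to which the first part applies.
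\end{proof}

The next lemma provides the two largest weights of the period. Dividing by them brings the numbers $\delta s$ down to size $O(u)$, without changing their coordinates $\nu_i$, and keeps them far apart.

\begin{lemma}
\label{Lem:Separation}
There is a positive integer $U=O(u)$ with the following property. If $\delta\ge2U+2$, then for some integer $B\in[\delta/2,\delta]$, the numbers
\[
	y_s=(\delta s\bmod B)\bmod U\quad(s\in S)\qquad\text{and}\qquad y=B\bmod U
\]
are at mutual distances at least $(K+1)u$ in $\R/U\Z$.
\end{lemma}

\begin{proof}
Let $U$ be any positive integer and let $B\in[\delta/2,\delta]$ be an integer. The quotients $\floor{\delta s/B}$, for $s\in S$, lie in $[\![0,8d-1]\!]$. They are distinct because $B\le\delta$ and the elements of $S$ differ by at least $1$. Hence the difference of two of our numbers is congruent modulo $U\Z$ to
\[
	\delta(s-s')-kB\qquad\text{for some }s,s'\in S\text{ and }k\in\Z\text{ with }1\le|k|\le8d.
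\]
Fix such a triple $(s,s',k)$. When $B$ runs through $U$ consecutive integers, $kB$ takes each value modulo $U$ at most $|k|$ times. So $\delta(s-s')-kB$ is within $(K+1)u$ of $U\Z$ for at most $8d(2(K+1)u+1)$ of these integers. Summing over the $O(1)$ triples, we exclude at most $c'u$ values of $B$, where $c'$ depends only on $d$. Take $U=\floor{c'u}+1$. If $\delta\ge2U+2$, the interval $[\delta/2,\delta]$ contains $U$ consecutive integers, and one of them is not excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Length}]
Only the upper bound remains to be proved. By~\eqref{Eq:Size}, if $C$ is large enough then the hypothesis on $\delta$ implies $\delta\ge2U+2$. Take $B$ as in Lemma~\ref{Lem:Separation}. Then $U<B<\delta b$.

Since $y_0=0$, the numbers $y$ and $y_s$ with $s\ne0$ lie in $[(K+1)u,U-(K+1)u]$. List them in increasing order, together with $u$ and $U$. By~\eqref{Eq:Height} and~\eqref{Eq:Signs}, all the terms of this list have height at most $c$. The difference of two consecutive terms thus has height at most $2c$, and it lies between $Ku$ and $U=O(u)$. By Lemma~\ref{Lem:Sums}, we can insert $O(1)$ further terms so as to obtain a list $u=v_0<v_1<\dots<v_k=U$ in which all the differences $v_{i+1}-v_i$ are reduced. Put
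\[
	V=\{u_1,\dots,u_L\}\cup\{v_0,\dots,v_k\}\cup\{B\}\qquad\text{and}\qquad W=V\delta^\Z.
\]
Then $W\cap[b,\delta b)=V$, so $W$ is a $\delta$-scale of size $L+O(1)\le\log_\varphi M+O(1)$. Up to powers of $\delta$, its gaps are $\delta b-B$, $B-U$, and reduced numbers. By Lemma~\ref{Lem:Gaps}, it suffices to show that their orbits under the greedy map $G$ of $W$ reach $0$.

The numbers $U<B<\delta b$ are consecutive in $W$. So the orbit of any $x\in[0,\delta b)$ contains $(x\bmod B)\bmod U$. In particular, the orbits of $\delta b-B$, of $B-U$, and of $\delta e$ for $e\in E$ contain $y_b$, $y$ and $y_e$ respectively. These numbers belong to $W$, so these orbits reach $0$. Since $G$ commutes with multiplication by $\delta$, the orbit of every $e\in E$ reaches $0$ too. Finally, let $x=e+\sum_{j=1}^Lc_ju_j$ be reduced. If $j$ is the largest index with $c_j>0$, then~\eqref{Eq:Reduced} gives $G(x)=x-u_j$. Hence the orbit of $x$ contains $e$, and it reaches $0$.
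\end{proof}

\begin{corollary}
\label{Cor:Bounded}
On a set of Perron numbers of bounded degree, the Parry length is bounded if and only if the proper conjugates are bounded. In particular, for each $d$ there is $p$ such that every Salem number of degree $d$ is the product of a Parry alternate base of length $p$.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{Thm:Conjugates}. Suppose that the degrees and the proper conjugates are bounded. Then $M(\delta)$ is bounded. Integers have Parry length $1$, so Theorem~\ref{Thm:Length} bounds $\ell(\delta)$ for all large enough $\delta$ in the set. The remaining $\delta$ have bounded degree and bounded conjugates, so there are finitely many of them, and each has a finite Parry length by Corollary~\ref{Cor:Lengths}.
\end{proof}

To finish, we show that the hypothesis on the size of $\delta$ cannot be removed from Theorem~\ref{Thm:Length}, even for $d=2$. A positive conjugate close to $\delta$ creates a further obstruction.

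\begin{proposition}
\label{Pro:Close}
Let $\delta$ be the product of a Parry alternate base of length $p$. If $\delta$ has a conjugate $z=\delta^\theta$ with $0<\theta<1$, then
\[
	(p\delta)^{1-\theta}\ge\theta\,(1+z^{-1/2}).
\]
In particular, $\ell(N+\sqrt2)\ge N^{\sqrt N/3}$ for all large integers $N$.
\end{proposition}

\begin{proof}
Let $z=\psi(\delta)$ and let $W$ be the set of weights. The real function $w\mapsto\psi(w)/w^\theta$ on $W$ is invariant under multiplication by $\delta$. Let $\gamma_+\ge1$ be its maximum and $-\gamma_-$ its minimum. We have $\gamma_->0$. Otherwise the numbers $s_n$ of Lemma~\ref{Lem:Conjugate} are positive and tend to $+\infty$, so $(s_n)_{n\ge0}$ has a minimum $s_m$. The convex combinations then force $s_m=s_{m+1}=\dots=s_{m+p}$, although $z\ne\delta$.

Let $g$ be a gap, let $g_i=G^i(g)$, and let $v_i=g_i-g_{i+1}\in W$ as long as $g_i>0$. By~\eqref{Eq:Conjugate}, we have $\psi(g)=\sum_i\psi(v_i)$. Since $v_i>g_i/\delta$,
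\[
	\sum_iv_i^\theta\le\delta^{1-\theta}\sum_ig_i^{\theta-1}(g_i-g_{i+1})\le\delta^{1-\theta}\int_0^gx^{\theta-1}\,dx=\frac{\delta^{1-\theta}g^\theta}{\theta}.
\]
Thus $\pm\psi(g)\le\gamma_\pm\delta^{1-\theta}g^\theta/\theta$. Two weights $w<w'<\delta w$ are separated by at most $p$ gaps, whose sum is less than $w'$. By concavity, with $\kappa=(p\delta)^{1-\theta}/\theta$, we get
\[
	\pm\big(\psi(w')-\psi(w)\big)\le\kappa\gamma_\pm(w')^\theta.
\]
Choose $w$ where the minimum is attained, and $w'\in(w,\delta w)$ where the maximum is attained. Applying the last inequality to $(w,w')$ with the sign $+$, and to $(w',\delta w)$ with the sign $-$, gives
\[
	\frac{\gamma_-}{\gamma_+}\Big(\frac{w}{w'}\Big)^\theta\le\kappa-1\qquad\text{and}\qquad\frac{\gamma_+}{\gamma_-}\Big(\frac{w'}{\delta w}\Big)^\theta\le\kappa-1.
\]
Multiplying, we obtain $z^{-1/2}\le\kappa-1$, which is the first claim.

For $\delta=N+\sqrt2$ and $z=N-\sqrt2$, we have $1-\theta\sim\frac{2\sqrt2}{N\log N}$ and $\log(\theta(1+z^{-1/2}))\sim N^{-1/2}$. So $\log p\ge(\frac1{2\sqrt2}+o(1))\sqrt N\log N$, and $2\sqrt2<3$.
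\end{proof}

\section{Further work}

Corollary~\ref{Cor:Lengths} tells for which $\delta$ \emph{some} alternate base of product $\delta$ is Parry. One may also ask for which $\delta$ \emph{every} alternate base of product $\delta$ with entries in $\Q(\delta)$ is Parry. This holds for Pisot numbers by Theorem~\ref{Thm:CCMP}, and by Proposition~\ref{Pro:PisotSalem} the only other candidates are the Salem numbers. We have not decided this case, which is an analogue of Schmidt's conjecture~\cite{Schmidt} on periodic expansions in Salem bases. Nor do we obtain an algebraic test for a given tuple to be Parry without refinement; for $p=1$ this would be a description of the Parry numbers.

Two questions remain about the Parry length. When several proper conjugates lie outside the unit disc, Theorem~\ref{Thm:Length} determines $\ell(\delta)$ only up to a factor depending on the degree. By Lemma~\ref{Lem:Inclusion}, $\ell(\delta)$ is at least the least $p$ for which a single determinant $\det F$, with $F\in\mathcal F_p$, vanishes at the inverses of all these conjugates. We do not know whether this is the right value up to an additive constant for large $\delta$. We also do not know whether the length in Corollary~\ref{Cor:Bounded} can be chosen independently of the degree for Salem numbers.

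\begin{thebibliography}{99}

\bibitem{ABBPT}
S.~Akiyama, T.~Borb\'ely, H.~Brunotte, A.~Peth\H{o} and J.~M. Thuswaldner.
Generalized radix representations and dynamical systems I.
\emph{Acta Math. Hungar.}, 108:207--238, 2005.

\bibitem{Bertrand}
A.~Bertrand.
D\'eveloppements en base de Pisot et r\'epartition modulo $1$.
\emph{C. R. Acad. Sci. Paris S\'er. A}, 285:419--421, 1977.

\bibitem{CD20}
J.~Caalim and S.~Demegillo.
Beta Cantor series expansion and admissible sequences.
\emph{Acta Polytech.}, 60:214--224, 2020.

\bibitem{CN}
J.~Caalim and N.~Nollen.
An analogue of Solomyak's theorem for periodic Cantor real expansions in alternate bases.
arXiv:2505.03166.

\bibitem{CC21}
\'E.~Charlier and C.~Cisternino.
Expansions in Cantor real bases.
\emph{Monatsh. Math.}, 195:585--610, 2021.

\bibitem{CCK}
\'E.~Charlier, C.~Cisternino and S.~Kreczman.
On periodic alternate base expansions.
arXiv:2206.01810.

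\bibitem{CCMP}
\'E.~Charlier, C.~Cisternino, Z.~Mas\'akov\'a and E.~Pelantov\'a.
Spectrum, algebraicity and normalization in alternate bases.
\emph{J. Number Theory}, 249:470--499, 2023. arXiv:2202.03718.

\bibitem{CCMPsubst}
\'E.~Charlier, C.~Cisternino, Z.~Mas\'akov\'a and E.~Pelantov\'a.
Substitutions and Cantor real numeration systems.
arXiv:2312.13767.

\bibitem{CKMP}
\'E.~Charlier, S.~Kreczman, Z.~Mas\'akov\'a and E.~Pelantov\'a.
Parry condition, existence and uniqueness of alternate bases.
arXiv:2603.17819.

\bibitem{FLP}
L.~Flatto, J.~C. Lagarias and B.~Poonen.
The zeta function of the beta transformation.
\emph{Ergodic Theory Dynam. Systems}, 14:237--266, 1994.

\bibitem{Lind}
D.~A. Lind.
The entropies of topological Markov shifts and a related class of algebraic integers.
\emph{Ergodic Theory Dynam. Systems}, 4:283--300, 1984.

\bibitem{Renyi}
A.~R\'enyi.
Representations for real numbers and their ergodic properties.
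\emph{Acta Math. Acad. Sci. Hungar.}, 8:477--493, 1957.

\bibitem{Schmidt}
K.~Schmidt.
On periodic expansions of Pisot numbers and Salem numbers.
\emph{Bull. London Math. Soc.}, 12:269--278, 1980.

\bibitem{Solomyak}
B.~Solomyak.
Conjugates of beta-numbers and the zero-free domain for a class of analytic functions.
\emph{Proc. London Math. Soc. (3)}, 68:477--498, 1994.

\bibitem{Thurston}
W.~P. Thurston.
Entropy in dimension one.
arXiv:1402.2008.

\end{thebibliography}

\end{document}
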